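\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Field}{\Bbbk}
\newcommand{\bool}{\mathcal{B}}
\newcommand{\true}{\mathtt{T}}
\newcommand{\false}{\mathtt{F}}
\newcommand{\Tot}{\mathcal{T}}
\newcommand{\EvF}[1]{\Field\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ITE}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}
\title{Algebraic totality: completeness by congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Finiteness spaces with totality, over an infinite field, are a model of
the barycentric lambda-calculus. Tasson and Hyvernat proved that every
total function of type $\bool^n\Rightarrow\bool$ is the interpretation
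of a term. We give a shorter proof. First, we observe that the
differences of definable functions form a module over the ring of
polynomials. Then, one line of congruences shows that every total
function is equal to the constant \emph{true} modulo these differences,
and is therefore definable. The resulting terms test only variables, and
their depth is the least possible for such terms.
\end{abstract}

\section*{Introduction}

A denotational model usually contains elements that interpret no
program. Totality, which goes back to Girard~\cite{girard} and was used
by Loader~\cite{loader} to prove full completeness, is a way of
discarding some of them. Tasson~\cite{tasson} brought it to Ehrhard's
finiteness spaces~\cite{ehrhard}, where types are vector spaces over a
field $\Field$. The total vectors of a type then form an affine
subspace, and the matching language is a $\lambda$-calculus with
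booleans and barycentric sums. Her main theorem states that, for
$\Field$ infinite, this calculus defines every total function of type
$\bool^n\Rightarrow\bool$. Such a function is a pair $(P_t,P_f)$ of
polynomials in $X_1,Y_1,\dots,X_n,Y_n$ whose sum takes the value $1$
wherever all the $X_i+Y_i$ do.

We know of two earlier proofs.

\emph{The algebraic proof} of Tasson~\cite[\S3]{tasson} begins by
programming the pair $(1-Q,Q)$ for every polynomial $Q$, with derived
operators and an induction on the degree. A change of variables and
iterated Euclidean divisions then give
$P_t+P_f-1=\sum_iQ_i(X_i+Y_i-1)$. The term is finally assembled from the
programs for $P_f$ and for the $Q_i$.

\emph{The combinatorial proof} of Hyvernat~\cite{hyvernat} also begins
by programming arbitrary polynomials, through a list of recipes. It then
finds a basis of the kernel of the substitution $Y_i\mapsto1-X_i$, by a
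linear independence argument and a dimension count, and builds a term
for each basis vector.

In both proofs, multiplying by a polynomial $Q$ requires a program for
$Q$, which is placed in the test of a conditional. Our observation is
that no such program is needed. When one branch of a test on the
variable $x_i$ changes by $\UU$, the result changes by $X_i\UU$ or by
$Y_i\UU$. Hence the \emph{differences} of definable functions form a
module over the polynomial ring, and we may compute modulo this module.
There, \emph{false} equals \emph{true} and $Y_i$ acts as $1-X_i$, so the
equation that expresses totality also expresses definability. The
programming of polynomials, the description of the kernel by generators
or by a basis, and the final assembly all become unnecessary.

We keep several ideas from these works. The substitution
$Y_i\mapsto1-X_i$ and the passage from $(P_t,P_f)$ to $(P_t+P_f,0)$ are
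taken from~\cite{hyvernat}, and the term $\ITE{x_i}{\true}{\true}$ is
central to both proofs. With hindsight, recipes (b) and (c)
of~\cite[\S3]{hyvernat} and the last formula of Tasson's proof are
special cases of our Lemma~\ref{lem:module}. We use no result of either
paper.

\smallskip\noindent\textbf{Outline.}
Sections~\ref{sec:fs} and~\ref{sec:tot} recall the model and the
calculus, and unfold the definitions at type $\bool^n\Rightarrow\bool$.
The whole proof is in Section~\ref{sec:comp}, which relies only on
Equations~\eqref{eq:total} and~\eqref{eq:sem}.

\section{Finiteness spaces}\label{sec:fs}

\noindent\textbf{Notations:}
$\Field$ is an infinite field of any characteristic, $n\geq0$ is an
integer, and $R=\Field[X_1,Y_1,\dots,X_n,Y_n]$. Our $X_i,Y_i$ are called
$X_{2i-1},X_{2i}$ in~\cite{tasson}. Polynomials act componentwise on
pairs $\PP=(P_t,P_f)\in R^2$.

\smallskip
Call two sets orthogonal when their intersection is finite. A
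\textbf{finiteness space}~\cite{ehrhard} $A$ consists of a countable set
$|A|$, its web, and a family of subsets, called finitary, which is equal
to its double orthogonal. The orthogonal family defines $A^\perp$. The
vectors of $\Field^{|A|}$ with finitary support form the space $\EvF A$,
which is paired with $\EvF{A^\perp}$ by the finite sum
$\langle u',u\rangle=\sum_au'_au_a$. We need three constructions.
\begin{itemize}
\item The web of $A\otimes B$ is $|A|\times|B|$. A subset is finitary
when its two projections are.
\item The web of $!A$ is the set of finite multisets over $|A|$. A set
of multisets is finitary when the union of their supports is. Each
$u\in\EvF A$ gives $u^!\in\EvF{!A}$, with coordinates
$u^!_\mu=\prod_au_a^{\mu(a)}$.
\item $A\multimap B$ is $(A\otimes B^\perp)^\perp$. Its vectors are
matrices, which map $\EvF A$ to $\EvF B$. We write $A\Rightarrow B$ for
$!A\multimap B$. The value at $u$ of a vector $f$ of this space is
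$f(u^!)$.
\end{itemize}

\begin{example}
\emph{Booleans.} The space $\bool$ has web $\{t,f\}$, so that
$\EvF\bool=\Field^2$. Whether it is read as
$\bool\Rightarrow\cdots\Rightarrow\bool$ or as
$\otimes^n{!\bool}\multimap\bool$, the type $\bool^n\Rightarrow\bool$ is
the orthogonal of $(\otimes^n{!\bool})\otimes\bool^\perp$. The latter
space has web $\mathbb N^{2n}\times\{t,f\}$ and all its subsets are
finitary. The vectors of its orthogonal therefore have finite support:
$\EvF{\bool^n\Rightarrow\bool}=R^2$. Applying such a pair to $n$
booleans means evaluating it, with $(X_i,Y_i)$ set to the $i$th
argument.
\end{example}

\section{Totality and barycentric lambda-calculus}\label{sec:tot}

The definitions of this section are those of~\cite[\S2]{tasson}.

\subsection{Total functions}

The polar of $E\subseteq\EvF A$ is the set $E^\bullet$ of all
$u'\in\EvF{A^\perp}$ such that $\langle u',u\rangle=1$ for every
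$u\in E$. Clearly $E\subseteq E^{\bullet\bullet}$. Each type carries a
set of \textbf{total} vectors, equal to its double polar:
\begin{align*}
\Tot(\bool)&=\{(a,1-a)\mid a\in\Field\},&
\Tot(A\otimes B)&=[\Tot(A)\otimes\Tot(B)]^{\bullet\bullet},\\
\Tot(!A)&=\{u^!\mid u\in\Tot(A)\}^{\bullet\bullet},&
\Tot(A\multimap B)&=[\Tot(A)\otimes\Tot(B)^\bullet]^\bullet,
\end{align*}
where the tensor of two sets is taken elementwise. If $u$ and $v$ are
total, then so are $u^!$ and $u\otimes v$. If $f\in\Tot(A\multimap B)$
and $u\in\Tot(A)$, then
$\langle v',f(u)\rangle=\langle f,u\otimes v'\rangle=1$ for all
$v'\in\Tot(B)^\bullet$, so $f(u)$ is total. Thus every
$\PP\in\Tot(\bool^n\Rightarrow\bool)$ maps total booleans to a total
boolean:
\begin{equation}\label{eq:total}
(P_t+P_f)(a_1,1-a_1,\dots,a_n,1-a_n)=1
\qquad\text{for all }a_1,\dots,a_n\in\Field.
\end{equation}

\subsection{The calculus}

\subsubsection{Syntax.}
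Atomic terms $\bs$ and barycentric terms $\bS$ are given by
\begin{align*}
\bs&::=x\mid\lambda x.\bs\mid(\bs)\bS\mid\true\mid\false
       \mid\ITE{\bs}{\bS}{\bS'},\\
\bS&::=\textstyle\sum_{j=1}^m a_j\,\bs_j
       \qquad(a_j\in\Field,\ \sum_ja_j=1).
\end{align*}
They are simply typed over $\bool$, and the summands of a sum share
their type. A barycentric sum of barycentric terms is expanded into a
single sum, and $\lambda x.\sum_ja_j\bs_j$ stands for
$\sum_ja_j\,\lambda x.\bs_j$.

We call a term \textbf{elementary} if it is built from $\true$ and
$\false$ by barycentric sums and by tests $\ITE{x_i}{\bS}{\bS'}$ on the
boolean variables $x_1,\dots,x_n$. Only these terms will be needed.

\subsubsection{Semantics.}
An elementary term $\bS$ has type $\bool$. It is interpreted by a pair
$\sem\bS\in R^2$, which is also the interpretation of the closed term
$\lambda x_1\dots\lambda x_n.\bS$ of type $\bool^n\Rightarrow\bool$:
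\begin{equation}\label{eq:sem}
\begin{gathered}
\sem\true=(1,0),\qquad\sem\false=(0,1),\qquad
\textstyle\sem{\sum_ja_j\bS_j}=\sum_ja_j\sem{\bS_j},\\
\sem{\ITE{x_i}{\bS}{\bS'}}=X_i\sem{\bS}+Y_i\sem{\bS'}.
\end{gathered}
\end{equation}
From now on, $\true$ and $\false$ also denote the pairs $(1,0)$ and
$(0,1)$.

\section{Completeness}\label{sec:comp}

\begin{theorem}[Completeness]\label{th:comp}
For every $n$, each $\PP\in\Tot(\bool^n\Rightarrow\bool)$ interprets a
closed term of the barycentric calculus. This term can be chosen of the
form $\lambda x_1\dots\lambda x_n.\bS$ with $\bS$ elementary.
\end{theorem}

Let $D\subseteq R^2$ be the set of interpretations of elementary terms.
It contains $\true$ and is closed under barycentric sums. Hence it is an
affine subspace: $D=\true+M$, where $M$ is the $\Field$-linear space of
differences of elements of $D$. Write $\PP\equiv\PP'$ when
$\PP-\PP'\in M$. Then $\PP\in D$ if and only if $\PP\equiv\true$.

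\begin{lemma}[Differences form a module]\label{lem:module}
For every $Q\in R$ we have $QM\subseteq M$. In other words, a congruence
can be multiplied by any polynomial.
\end{lemma}
\begin{proof}
Let $\UU\in M$. Since $\true+\UU$ and $\true$ are in $D$, testing $x_i$
shows that $D$ contains
\[
X_i(\true+\UU)+Y_i\true,\qquad
X_i\true+Y_i(\true+\UU),\qquad
X_i\true+Y_i\true.
\]
Subtracting the third pair from the other two gives $X_i\UU\in M$ and
$Y_i\UU\in M$. So $M$ is stable under multiplication by monomials and,
being a linear space, by polynomials.\qed
\end{proof}

\begin{proof}[Theorem~\ref{th:comp}]
The pairs $\false$ and $X_i\true+Y_i\true$ are in $D$, so both are
congruent to $\true$. By Lemma~\ref{lem:module}, for every $Q\in R$,
\[
Q\,\false\equiv Q\,\true
\qquad\text{and}\qquad
Q\,Y_i\,\true\equiv Q\,(1-X_i)\,\true.
\]
The second rule lets us replace the factors $Y_i$ of each monomial by
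$1-X_i$, one at a time. Thus $Q\,\true\equiv\overline Q\,\true$, where
$\overline Q=Q(X_1,1-X_1,\dots,X_n,1-X_n)$.

Let $\PP$ be total. By~\eqref{eq:total}, the polynomial
$\overline{P_t+P_f}-1$ vanishes on $\Field^n$. Over an infinite field, a
polynomial that vanishes everywhere is
zero~\cite[Ch.~IV, Cor.~1.7]{lang}. Therefore
\begin{equation}\label{eq:chain}
\PP\;=\;P_t\,\true+P_f\,\false
\;\equiv\;(P_t+P_f)\,\true
\;\equiv\;\overline{(P_t+P_f)}\,\true
\;=\;\true,
\end{equation}
which means that $\PP\in D$.\qed
\end{proof}

This ends the proof. Reading it again with attention to degrees gives a
sharper statement. The \emph{depth} of an elementary term is its maximal
number of nested tests, and the \emph{degree} of a pair is the larger of
the total degrees of its components.

\begin{corollary}[Depth equals degree]
The least depth of an elementary term interpreted by a total pair $\PP$
is the degree $d$ of $\PP$.
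\end{corollary}
\begin{proof}
By~\eqref{eq:sem}, a term of depth $e$ is interpreted by a pair of
degree at most $e$. Conversely, define $M_e$ in the same way as $M$,
from the terms of depth at most $e$. The proof of Lemma~\ref{lem:module}
shows that $X_i$ and $Y_i$ send $M_e$ into $M_{e+1}$.
In~\eqref{eq:chain}, the difference $\false-\true\in M_0$ is multiplied
by $P_f$, of degree at most $d$. The differences
$(X_i+Y_i-1)\true\in M_1$ are multiplied by polynomials of degree at
most $d-1$, because replacing $Y_i$ by $1-X_i$ does not raise degrees.
Hence $\PP-\true\in M_d$.\qed
\end{proof}

\begin{example}[Parallel or]
The proof is effective. For Hyvernat's parallel
or~\cite[\S6]{hyvernat}, $\PP=(X_1+X_2-X_1X_2,\ Y_1Y_2)$, the
chain~\eqref{eq:chain} eliminates $\false$, then $Y_2$, then $Y_1$:
\[
\PP-\true=Y_1Y_2(\false-\true)+Y_1(X_2+Y_2-1)\true
          +(1-X_2)(X_1+Y_1-1)\true.
\]
The first two summands add up to $Y_1(X_2\true+Y_2\false-\true)$.
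Writing the multiplications by $Y_1$ and by $X_2$ as differences of
tests, as in Lemma~\ref{lem:module}, we obtain the term
\begin{align*}
&\bigl(\ITE{x_1}{\true}{(\ITE{x_2}{\true}{\false})}\bigr)
 +\bigl(\ITE{x_2}{\true}{\true}\bigr)\\
&\qquad-\bigl(\ITE{x_2}{(\ITE{x_1}{\true}{\true})}{\true}\bigr).
\end{align*}
\end{example}

\section*{Conclusion}

Completeness at first order rests on one property of the conditional: it
is linear in the pair of its branches, with the indeterminates as
coefficients. This is what makes the direction of the affine space of
definable functions a module.

The proof never divides by a scalar, and it uses the hypothesis on
$\Field$ only for the last equality of~\eqref{eq:chain}. So, with
coefficients in any commutative ring and with~\eqref{eq:sem} as the
semantics, every pair such that $\overline{P_t+P_f}=1$ is definable. For
finite fields, this is Hyvernat's result on \emph{strongly total}
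pairs~\cite[\S5]{hyvernat}. We have not addressed completeness at higher
types, a question raised in~\cite{tasson}.

\end{document}
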